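\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cB}{\mathfrak B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\sfq}{\mathsf q}
\newcommand{\pd}{\partial}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Canonical quantum curves from the loop equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

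\begin{abstract}
Guo and Zhang showed that the non-perturbative wave function of topological
recursion, taken at a zero of the closed partition function, is annihilated by
the Weyl quantization of the spectral curve up to a scalar correction. Their
results cover Weierstrass curves and the mirror curves of local toric weak del
Pezzo surfaces. We give one short proof for all of these curves, using only the
loop equations and Liouville's theorem.

The same method gives their Nekrasov--Shatashvili identities for the Weierstrass
curve without Painlev\'e theory. For local $\mathbb P^2$ it identifies the scalar
with the inverse quantum mirror map, and their Wilson-loop formula then follows
from known results on relative invariants.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History and motivation}
Topological recursion \cite{EO} is expected to produce a wave function that is
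annihilated by a quantization of the spectral curve \cite{GS}. This is known for
a large class of curves of genus zero \cite{BE17}. In positive genus the wave
function needs a non-perturbative (NP) completion \cite{EM,BE12}. The completed
function satisfies a differential equation for many algebraic curves
\cite{Iwa,EG,EGMO}, but the equation has apparent singularities.

Operators without such singularities govern the Nekrasov--Shatashvili (NS) limit
of refined topological strings \cite{ACDKV}. The two settings are linked by the
zeros of tau functions; see \cite{BGG,GMS} for Painlev\'e equations and
\cite{FGZ} for local surfaces. Guo and Zhang \cite{GZ} conjectured that, at a
distinguished zero of the NP partition function, the wave function solves the
Weyl-quantized curve with corrected coefficients. They proved this for two
classes of curves of genus one.

For the Weierstrass curve, their proof takes a limit in Iwaki's theorem on
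Painlev\'e~I \cite{Iwa}. For mirror curves, it passes to Gromov--Witten (GW)
theory by the remodeling theorem \cite{FLZ}, and from there to the topological
vertex. It then combines Ward identities of the vertex with KP integrability.

None of these tools is needed. Let $\widehat H_0$ be the uncorrected Weyl
quantization and $\Psi_*$ the wave function at the zero. The coefficients of the
$\hbar$-series $\widehat H_0\Psi_*/\Psi_*$ are elliptic functions, and we show
that they have no poles. At a puncture this is a short computation. At a
ramification point, the loop equations show that a pole would generate poles of
arbitrarily high order at the same power of $\hbar$, which is impossible.

The ingredients have precedents. The comparison of poles and multipliers is
Krichever's uniqueness argument for Baker--Akhiezer functions \cite{Kri}.
Lemma~\ref{lem:local} is a local and weaker form of the second-order equations
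derived from the loop equations in \cite{BE17,Iwa,EG}. The pole count in
Proposition~\ref{prop:regular} is the familiar observation that a space of
Laurent series with bounded poles, if stable under differentiation, has no poles.

\subsection{Canonical quantum curve}
Let the spectral curve have genus one. Fix a pole $b$ of $dx$ and a local
coordinate $X$ at $b$. The closed NP partition function with odd characteristic
has a distinguished formal zero $w_*$. Write $\Psi_*$ for the wave function at
$w_*$, and
\[
 \Psi^X_*=K_1X\bigl(1+\kappa X+O(X^2)\bigr)
\]
for the principal specialization of the NP partition function at $w_*$. These
objects are recalled in \S\ref{sec:wave}.

We quantize by $\widehat y=\hbar\pd_x$. For mirror curves we put $X=e^{-x}$,
$Y=e^{-y}$, $\widehat Y=e^{-\hbar\pd_x}$ and $\sfq=e^{-\hbar}$.

\subsection{Main results}
The following are Theorems I--III of \cite{GZ}.

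\begin{maintheorem}[= Theorems \ref{thm:W} and \ref{thm:NS}]\label{thm:I}
For the Weierstrass curve $y^2=4x^3-r^4g_2x-r^6g_3$,
\[
 \bigl(\hbar^2\pd_x^2-(4x^3-r^4g_2x-\cW)\bigr)\Psi_*=0,
 \qquad \cW=-2\hbar\kappa=r^6g_3+O(\hbar^2).
\]
Define $F^{\rm NS}$ by $\pd_\hbar F^{\rm NS}=\log K_1$ and
$[\hbar^0]F^{\rm NS}=0$. Then $F^{\rm NS}=-F_0/\hbar+O(\hbar)$. In the
coordinates $\epsilon=\frac1{2\pi i}\oint_{\cA}y\,dx$ and $t=-r^4g_2/2$,
\[
 2\pi i\,w_*=\pd_\epsilon F^{\rm NS},\qquad \cW=2\hbar\,\pd_tF^{\rm NS}.
\]
\end{maintheorem}

\begin{maintheorem}[= Theorems \ref{thm:toric} and \ref{thm:wilson}]\label{thm:II}
For the mirror curve $X^{-1}+X^{-1}Y+X^2Y^{-1}+q^{-1/3}=0$ of local $\mathbb P^2$,
\[
 \bigl(X^{-1}+\sfq^{1/2}X^{-1}\widehat Y+\sfq X^2\widehat Y^{-1}+\cW\bigr)\Psi_*=0,
 \qquad \cW=(\sfq^{-1}-1)\kappa=q^{-1/3}+O(\hbar^2).
\]
Moreover $\cW=Q^{-1/3}\cW^{\rm NS}_1(Q;\hbar)$, where $Q$ is the Novikov variable
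and $\cW_1^{\rm NS}$ is the geometric one-point NS Wilson loop.
\end{maintheorem}

\begin{maintheorem}[= Theorem \ref{thm:toric}]\label{thm:III}
Let $S$ be a smooth projective toric weak del Pezzo surface. Write the mirror
curve of $K_S$ as $\gamma+\sum_kr_kX^{m_k}Y^{n_k}=0$, in coordinates adapted to
any outer leg. Then
\[
 \Bigl(\sum_kr_k\,\sfq^{-m_kn_k/2}X^{m_k}\widehat Y^{n_k}+\cW\Bigr)\Psi_*=0,
\]
where $\cW=\gamma+O(\hbar^2)$ is given by either of \eqref{eq:W1} and \eqref{eq:W2}.
\end{maintheorem}

We also prove the equation of Theorem~\ref{thm:III} in every other framing.

One point of that statement needs care. If the Newton polygon has an edge
parallel to the $m$-axis, then $y$ has a logarithmic singularity at a point where
$dx$ is regular. This never happens for local $\mathbb P^2$, but it does for
$dP_3$. The unmodified recursion is known to misbehave in such framings
\cite{BS}, and we use its standard logarithmic amendment \cite{ABDKS}. The case
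is not singled out in \cite{GZ}, but some amendment is necessary: without one the
equation is false (Remark~\ref{rem:log}). In all other cases the recursion is the
usual one.

The three quantum curve equations use only properties (T1)--(T3) of
\S\ref{sec:TR}. The NS identities also use the variational formulas of the
recursion. The Wilson-loop formula is a statement about GW invariants, and for it
we quote two geometric results, stated in \S\ref{sec:geometry}. Neither involves
topological recursion.

\subsection{Outline of the paper}
We recall the canonical wave function in \S\ref{sec:wave} and treat the
ramification points in \S\ref{sec:local}. What remains is a check at the
punctures. It is done for the Weierstrass curve in \S\ref{sec:W}, which also
contains the NS identities, and for mirror curves in \S\ref{sec:toric}. Wilson
loops are the subject of \S\ref{sec:wilson}.

\section{The canonical wave function}\label{sec:wave}

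This section lists the properties of the recursion that we use and rewrites the
definitions of \cite[\S\S1--2]{GZ} for genus one. Words such as ``holomorphic''
and ``elliptic'', applied to a series in $\hbar$, refer to each coefficient.

\subsection{Topological recursion}\label{sec:TR}
Let $\Sigma=\C/(\Z+\tau\Z)$, with coordinate $z$ and with cycles $\cA,\cB$
corresponding to $1,\tau$. Let $dx,dy$ be meromorphic differentials on $\Sigma$,
and let $b=0$ be a pole of $dx$. The poles of $dx$ and $dy$ are the
\emph{punctures}. The zeros of $dx$ are the \emph{ramification points}. As the
recursion requires, they are simple, and $dy$ is regular and nonzero there. Near
each of them, $z\mapsto\bar z$ is the involution preserving $x$.

A puncture at which $dx$ is regular is called \emph{vital}. For our curves, $dy$
has a simple pole with residue $\pm1$ at such a point. A point is
\emph{ordinary} if it is neither vital nor a ramification point. In particular
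$b$ is ordinary. Put
\[
 \theta(z)=\sum_{s\in\Z+\frac12}e^{\pi i\tau s^2+2\pi is(z+\frac12)},\qquad
 \omega_{0,1}=y\,dx,\qquad \omega_{0,2}=B=d_1d_2\log\theta(z_1-z_2),
\]
so that $\oint_{\cB}B(z,\cdot)=2\pi i\,dz$. The differentials $\omega_{g,n}$ have
the following properties; see \cite{EO,BEO} and \cite[\S2]{ABDKS}.
\begin{itemize}
\item[(T1)] For $2g-2+n>0$, the form $\omega_{g,n}$ is symmetric and meromorphic,
with zero residues and zero $\cA$-periods. In each variable it has poles only at
the ramification points and, if $n=1$, at the vital points.
\item[(T2)] (Loop equations.) For all $g\ge0$ and all sets $I$ of spectator
variables, the functions
\begin{gather*}
 \bigl(\omega_{g,|I|+1}(z,I)+\omega_{g,|I|+1}(\bar z,I)\bigr)\big/dx(z),\\
 \Bigl(\omega_{g-1,|I|+2}(z,\bar z,I)
 +\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
 \omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\bar z,I_2)\Bigr)\Big/dx(z)^2
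\end{gather*}
are holomorphic in $z$ at each ramification point.
\item[(T3)] With $\cS(u)=(e^{u/2}-e^{-u/2})/u$, the form
$\sum_{g\ge0}\hbar^{2g}\omega_{g,1}-\bigl(\cS(\hbar\pd_x)^{-1}y\bigr)dx$ is
holomorphic at each vital point.
\end{itemize}
Property (T3) is the logarithmic amendment. It is empty when there are no vital
points.

\subsection{The canonical specialization}
For a linear functional $\lambda$ on differentials, set
\begin{align*}
 \Omega(\lambda)&=\sum_{n\ge1,\ 2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\,
 \lambda^{\otimes n}\omega_{g,n},\\
 \Theta(\lambda;v)&=\sum_{s\in\Z+\frac12}\exp\Bigl(\pi i\tau s^2
 +2\pi is\bigl(\lambda(dz)+v+\tfrac12\bigr)
 +\Omega\bigl(\lambda+s\textstyle\oint_{\cB}\bigr)\Bigr).
\end{align*}
The second sum converges at each order in $\hbar$. Let $\lambda_{\mathbf p}$ be
the functional $d(X^k)\mapsto p_k$ on differentials regular at $b$. Let
$(y\,dx)_+$ be the regular part of $y\,dx$ in the coordinate $X$, and let
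$B_+=B-dX_1dX_2/(X_1-X_2)^2$. The NP partition function with odd characteristic is
\[
 Z^{\rm NP}(\mathbf p;w)=Z_{\rm cl}\,
 e^{\hbar^{-1}\lambda_{\mathbf p}(y\,dx)_+
 +\frac12\lambda_{\mathbf p}^{\otimes2}B_+}\,
 \Theta(\lambda_{\mathbf p};v),\qquad
 v=w+\frac1{2\pi i\hbar}\oint_{\cB}y\,dx,
\]
where $Z_{\rm cl}=\exp\sum_g\hbar^{2g-2}F_g$. This is the definition of
\cite[\S1.2]{GZ} with the theta series written out.

Since $\Theta(0;v)=\theta(v)+O(\hbar)$ and $\theta'(0)\neq0$, there is a unique
$v_*\in\hbar\C[[\hbar]]$ with $\Theta(0;v_*)=0$. The corresponding value $w_*$ of
$w$ is the canonical vanishing point. Up to a factor independent of $z$, the
canonical wave function is
\begin{equation}\label{eq:Psi}
 \Psi_*=\phi\,G,\qquad
 \phi=e^{\hbar^{-1}\int^zy\,dx}\Bigl(\frac{dx}{dz}\Bigr)^{-1/2},\qquad
 G(z)=\frac{\Theta\bigl(\int_0^z;v_*\bigr)}{\theta(z)}.
\end{equation}
Setting $p_k=X^k$ in $Z^{\rm NP}(\mathbf p;w_*)$ gives
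\begin{equation}\label{eq:PsiX}
 \Psi_*^X=Z_{\rm cl}\,\theta'(0)\,X\sqrt{\tfrac{dz}{dX}(0)\tfrac{dz}{dX}}\;
 e^{\hbar^{-1}\int_0^z(y\,dx)_+}\,G .
\end{equation}
Write $Z_\mu$ for the coefficient of the Schur function $s_\mu(\mathbf p)$ in
$Z^{\rm NP}(\mathbf p;w_*)$. Then $K_1=Z_{(1)}$ and $\kappa=Z_{(2)}/Z_{(1)}$.

\begin{lemma}\label{lem:G}
\textup{(i)} The series $G=1+O(\hbar)$ is meromorphic on $\C$ and holomorphic at
all ordinary points, including $b$. It satisfies $G(z+1)=G(z)$ and
$G(z+\tau)=e^{-2\pi iv_*}G(z)$.

\textup{(ii)} In $\hbar$, the point $w_*$ is odd and $K_1$ is even. Moreover
$Z_{(1,1)}/Z_{(1)}=-\kappa(-\hbar)$.
\end{lemma}

\begin{proof}
By (T1), and by the shift $s\mapsto s+1$ in the second case,
\begin{equation}\label{eq:quasi}
 \Theta(\lambda+\textstyle\oint_{\cA};v)=-\Theta(\lambda;v),\qquad
 \Theta(\lambda+\oint_{\cB};v)=-e^{-\pi i\tau-2\pi i(\lambda(dz)+v)}\Theta(\lambda;v).
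\end{equation}
This gives the multipliers of $G$. It also shows that the numerator of $G$
vanishes at every zero of $\theta$, because it vanishes at $z=0$. This proves (i).

Replacing $s$ by $-s$ shows that $Z^{\rm NP}$ changes sign under
$(\mathbf p,w,\hbar)\mapsto(-\mathbf p,-w,-\hbar)$. Hence $w_*$ is odd. Setting
$p_k=-X^k$ now gives $\sum_nZ_{(1^n)}(-X)^n=-\Psi_*^X|_{\hbar\to-\hbar}$, and the
rest of (ii) follows.
\end{proof}

\section{Regularity at the ramification points}\label{sec:local}

In this section we place $\Psi_*$ in a module of local wave functions, and show
that every element of this module has a regular leading term. Liouville's theorem
then reduces the quantum curve equation to a check at the punctures.

\subsection{A module of local wave functions}
Fix a ramification point $a$, a lift of it to $\C$, and branches of $x$ and $y$.
Write $x=x(a)+\zeta^2$ and $y=y(a)+y_1\zeta+\cdots$, where $y_1\ne0$. Then
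\begin{equation}\label{eq:nabla}
 \hbar\pd_x(\phi f)=\phi\,(y+\hbar\nabla)f,\qquad
 \nabla=\pd_x-\tfrac12\pd_x\log\frac{dx}{dz}
 =\frac1{2\zeta}\pd_\zeta-\frac1{4\zeta^2}+O(\zeta^{-1}).
\end{equation}

A \emph{source} is a pair $(z_0,\ell)$. Here $z_0\in\C$ is an ordinary point, and
$\ell$ is a finite linear combination of $\oint_{\cB}$ and of evaluations
$\ev_{z_1}\colon\omega\mapsto(\omega/dz)(z_1)$ at ordinary points. To a source we
attach the germ
\[
 \psi_{z_0,\ell}(z)=\frac{\phi}{\theta(z-z_0)}
 \exp\Bigl(\int_a^z\ell(B)+\Omega\bigl(\textstyle\int_{z_0}^z+\ell\bigr)\Bigr)
 \ \in\ \phi\,\C((\zeta))[[\hbar]] .
\]
Give $\phi\,\C((\zeta))[[\hbar]]$ the topology of convergence of each coefficient
of $\hbar^k\zeta^m$. Let $N=N_a$ be the closed linear span of the series
\[
 \hbar^i\,(x-x(a))^j\,(\hbar\pd_x)^l\,\psi_{z_0,\ell},\qquad i,j,l\ge0,
\]
for all sources. It has three properties.
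\begin{itemize}
\item[(N1)] For each $k$, the pole order of $[\hbar^k](f/\phi)$ is bounded
uniformly for $f\in N$. Indeed, only finitely many $\omega_{g,n}$ enter this
coefficient, and their pole orders do not depend on the source. By
\eqref{eq:nabla}, the operator $\nabla$ is applied at most $k$ times.
\item[(N2)] $N$ is stable under $\C[[x-x(a),\hbar]]$ and $\hbar\pd_x$, since
these act continuously on series obeying the bounds (N1). Being closed, $N$ is
also stable under differentiation and integration with respect to parameters.
\item[(N3)] $\Psi_*\in N$. Indeed, \eqref{eq:Psi} is a convergent sum over $s$ of
the series $\psi_{0,\,s\oint_{\cB}}$ with coefficients in $\C[[\hbar]]$.
\end{itemize}

\subsection{The local equation}
Put $\bar y(z)=y(\bar z)$. The functions $\sigma_1=y+\bar y$ and
$\sigma_2=y\bar y$ are holomorphic in $x$, and
\[
 \widehat P=(\hbar\pd_x)^2-\hbar\pd_x\circ\sigma_1+\sigma_2
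\]
quantizes the local equation of the curve.

\begin{lemma}\label{lem:local}
We have $\widehat PN\subset\hbar N$.
\end{lemma}

\begin{proof}
The commutators of $\widehat P$ with $x$ and with $\hbar\pd_x$ map $N$ into
$\hbar N$. So it suffices to show that $\widehat P\psi\in\hbar N$ for
$\psi=\psi_{z_0,\ell}$. Choose a closed disc $D=\{|\zeta|\le\delta\}$ that avoids
the punctures, the other ramification points, $z_0$ and the evaluation points of
$\ell$, all taken modulo the lattice. Let $z\neq a$ be an interior point of $D$.
With $\lambda=\int_{z_0}^z+\ell$, define
\[
 J(z_1)=\sum_{g,n\ge0}\frac{\hbar^{2g-1+n}}{n!}\,
 \frac{\lambda^{\otimes n}\omega_{g,n+1}(z_1,\cdot)}{dx(z_1)},\qquad
 J(z_1,z_2)=\sum_{g,n\ge0}\frac{\hbar^{2g+n}}{n!}\,
 \frac{\lambda^{\otimes n}\omega_{g,n+2}(z_1,z_2,\cdot)}{dx(z_1)\,dx(z_2)}.
\]
Put $x=x(z)$ and $\xi=x(z_1)$, and let a prime denote $\pd_x$. By (T2), the series
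\[
 L_1=J(z_1)+J(\bar z_1),\qquad L_2=J(z_1)J(\bar z_1)+J(z_1,\bar z_1)
\]
are holomorphic functions of $\xi\in x(D)$, except for a pole at $\xi=x$.

\emph{Expansion at the pole.} The only term of $J(z_1)$ that is singular at
$z_1=z$ comes from
$\int_{z_0}^zB(z_1,\cdot)=d_{z_1}\log\bigl(\theta(z_1-z)/\theta(z_1-z_0)\bigr)$.
Dividing it by $d\xi$ gives
\[
 \frac1{\xi-x}-\pd_x\log\Bigl(\theta(z-z_0)\sqrt{dx/dz}\Bigr)+O(\xi-x).
\]
At $z_1=z$, the other terms are the $x$-derivatives of the exponents in $\psi$.
Hence
\[
 J(z_1)=\frac1{\xi-x}+\frac{\psi'}{\psi}+O(\xi-x).
\]
Let $\chi=J(\bar z)\psi$. Differentiating $J(\bar z_1)$ with respect to the
endpoint $z$ of $\lambda$ gives $J(z,\bar z_1)$, so
\[
 \chi'=\bigl(\pd_\xi J(\bar z_1)|_{z_1=z}+J(z,\bar z)\bigr)\psi+J(\bar z)\psi'.
\]
It follows that
\[
 L_1\psi=\frac{\psi}{\xi-x}+(\psi'+\chi)+O(\xi-x),\qquad
 L_2\psi=\frac{\chi}{\xi-x}+\chi'+O(\xi-x).
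\]
Cauchy's formula on the boundary of $x(D)$ now gives
\begin{equation}\label{eq:cauchy}
 \psi'+\chi=\frac1{2\pi i}\oint\frac{L_1\psi}{\xi-x}\,d\xi,\qquad
 \chi'=\frac1{2\pi i}\oint\frac{L_2\psi}{\xi-x}\,d\xi .
\end{equation}

\emph{The integrands.} Let $z_1\in\pd D$ and
$\widetilde J(z_1)=J(z_1)-y(z_1)/\hbar$. Replace $\ell$ by
$\ell+c_1\ev_{z_1}+c_2\ev_{\bar z_1}$. At $c_1=c_2=0$, the derivatives
$\pd_{c_1}\log\psi$ and $\pd_{c_1}\pd_{c_2}\log\psi$ equal $\widetilde J(z_1)$ and
$J(z_1,\bar z_1)$, up to nonzero factors and additive terms in $\C$. By (N2),
\[
 \widetilde J(z_1)\psi\in N,\qquad
 \bigl(\widetilde J(z_1)\widetilde J(\bar z_1)+J(z_1,\bar z_1)\bigr)\psi\in N .
\]
Thus $\hbar L_1\psi\equiv\sigma_1(\xi)\psi$ and
$\hbar^2L_2\psi\equiv\sigma_2(\xi)\psi$ modulo $\hbar N$. Since $1/(\xi-x)$ is a
power series in $x-x(a)$, equation \eqref{eq:cauchy} yields
\[
 \hbar\psi'+\hbar\chi\equiv\sigma_1\psi,\qquad
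 \hbar^2\chi'\equiv\sigma_2\psi\pmod{\hbar N}.
\]
Eliminating $\chi$ gives $\widehat P\psi\in\hbar N$.
\end{proof}

\begin{proposition}\label{prop:regular}
If $f=\phi\,\bigl(\hbar^kf_k+O(\hbar^{k+1})\bigr)$ lies in $N$, then $f_k$ has no
pole at $a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, the operator $\hbar^{-1}\widehat P$ preserves $N$. Since
$y^2-\sigma_1y+\sigma_2=0$, equation \eqref{eq:nabla} gives
\[
 \phi^{-1}\circ\hbar^{-1}\widehat P\circ\phi
 =(y-\bar y)\nabla-\pd_x\bar y+\hbar\nabla^2
 =\bigl(y_1+O(\zeta)\bigr)\pd_\zeta+O(1)+\hbar\nabla^2 .
\]
Here the terms $-y_1/2\zeta$ and $+y_1/2\zeta$ have cancelled. Suppose $f_k$ has a
pole of order $m>0$. Then the $\hbar^k$-coefficient of
$\phi^{-1}(\hbar^{-1}\widehat P)^jf$ has a pole of order $m+j$, for every $j$.
This contradicts (N1).
\end{proof}

\subsection{Liouville's theorem}

\begin{proposition}\label{prop:rigid}
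Let $R=\sum_{k\ge0}\hbar^kR_k$ be elliptic, with $R\Psi_*\in N_a$ for every
ramification point $a$. Suppose that away from the ramification points each $R_k$
has at most one pole on $\Sigma$, and that this pole is simple. Then
$R\in\C[[\hbar]]$.
\end{proposition}

\begin{proof}
Suppose that $R_0,\dots,R_{k-1}$ are constant. By (N3), the series
$(R-\sum_{i<k}\hbar^iR_i)\Psi_*$ lies in $N_a$. It equals
$\phi\,(\hbar^kR_k+\cdots)$, because $G=1+O(\hbar)$. By
Proposition~\ref{prop:regular}, $R_k$ is regular at every $a$. An elliptic
function with at most one simple pole is constant.
\end{proof}

Let $H=0$ be the equation of the curve. We take $H$ to be either $y^2$ minus a
cubic in $x$, or a Laurent polynomial in $X=e^{-x}$ and $Y=e^{-y}$. Let
$\widehat H_0$ be its Weyl quantization. In the second case this means
\begin{equation}\label{eq:weyl}
 \bigl(\widehat{X^mY^n}f\bigr)(x)=e^{-m(x-n\hbar/2)}f(x-n\hbar)
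 =\bigl(\sfq^{-mn/2}X^m\widehat Y^nf\bigr)(x).
\end{equation}

\begin{proposition}\label{prop:main}
If $R=\widehat H_0\Psi_*/\Psi_*$ is holomorphic at the punctures, then
$R\in\hbar^2\C[[\hbar^2]]$.
\end{proposition}

\begin{proof}
We have
\[
 \hbar\pd_x\log\Psi_*=y+\hbar\pd_x\log\bigl(G/\sqrt{dx/dz}\bigr).
\]
The last term is elliptic by Lemma~\ref{lem:G}, and so is $\pd_xy$. Both have
poles only at ramification points and punctures. The same therefore holds for $R$;
in the second case we use
$\widehat Y^n\Psi_*/\Psi_*=\exp\bigl((e^{-n\hbar\pd_x}-1)\log\Psi_*\bigr)$.
Also $R|_{\hbar=0}=H=0$.

The operator $\widehat H_0$ preserves each $N_a$. For $\widehat Y^n$ this follows
from
\[
 \widehat Y^n=e^{-ny(a)}\sum_{j\ge0}\frac{(-n)^j}{j!}\bigl(\hbar\pd_x-y(a)\bigr)^j,
\]
which converges on $N_a$ by \eqref{eq:nabla}, since $y-y(a)=O(\zeta)$.
Proposition~\ref{prop:rigid} now gives $R\in\hbar\C[[\hbar]]$.

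Finally, let $\Psi_-=\Psi_*|_{\hbar\to-\hbar}$. Changing the sign of $\hbar$ turns
$\widehat H_0$ into its transpose with respect to $dx$. Hence
$(R(\hbar)-R(-\hbar))\Psi_*\Psi_-\,dx$ is the differential of a meromorphic series
that is invariant under $z\mapsto z+1$. But $\Psi_*\Psi_-\,dx=(1+O(\hbar))\,dz$
has nonzero $\cA$-period. So $R$ is even.
\end{proof}

\section{The Weierstrass quantum curve}\label{sec:W}

Here $x=r^2\wp(z)$ and $y=r^3\wp'(z)$. The only puncture is $b$, and the local
coordinate there is $X=x^{-1/2}=z/r+O(z^5)$.

\subsection{The canonical quantum curve}

\begin{theorem}\label{thm:W}
We have $\hbar^2\pd_x^2\Psi_*=(4x^3-r^4g_2x-\cW)\Psi_*$, where
$\cW=-2\hbar\kappa\in r^6g_3+\hbar^2\C[[\hbar^2]]$.
\end{theorem}

\begin{proof}
Since $dx/dz=y/r$, we have $\Psi_*=e^{\hbar^{-1}\int y\,dx}A$ with $A$ a constant
multiple of $y^{-1/2}G$. Therefore
\[
 R=\frac{(\hbar^2\pd_x^2-y^2)\Psi_*}{\Psi_*}
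 =2r\hbar\,\pd_z\log G+\hbar^2\frac{\pd_x^2A}{A}.
\]
The first term is holomorphic at $b$ by Lemma~\ref{lem:G}, and the second is
$O(z^4)$. By Proposition~\ref{prop:main}, $R$ is the even constant
$2r\hbar\,\pd_z\log G(0)$. The equation thus holds with $\cW=r^6g_3-R$. As
$(y\,dx)_+=\bigl(-\frac12r^6g_3+O(X^2)\bigr)dX$, formula \eqref{eq:PsiX} gives
$\cW=-2\hbar\kappa$.
\end{proof}

\subsection{Nekrasov--Shatashvili limit}
We use the coordinates $(\epsilon,t)$ of Theorem~\ref{thm:I} and put
$\omega_{g,0}=F_g$. The variational formulas (\cite[Theorem~5.1]{EO},
\cite[\S\S3.2--3.3]{Iwa}) say that, at fixed $x$,
\begin{equation}\label{eq:var}
 \pd_\epsilon\omega_{g,n}=\oint_{\cB}\omega_{g,n+1},\qquad
 \pd_t\omega_{g,n}=\Res_bX^{-1}\omega_{g,n+1}\qquad(g,n\ge0).
\end{equation}

\begin{theorem}\label{thm:NS}
The series $F^{\rm NS}$ of Theorem~\ref{thm:I} is well defined. It satisfies
$F^{\rm NS}=-F_0/\hbar+O(\hbar)$, $2\pi iw_*=\pd_\epsilon F^{\rm NS}$ and
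$\cW=2\hbar\pd_tF^{\rm NS}$.
\end{theorem}

\begin{proof}
Let $T(\epsilon,t,w)=Z^{\rm NP}(\mathbf 0;w)$. Subscripts denote partial
derivatives and primes denote $\pd_x$. By \eqref{eq:var}, $K_1=\hbar T_t$ at
$w=w_*$. We compute $dT_t$ at $w=w_*$ from a two-point kernel.

\emph{Step 1: the kernel.} With $x=x(z)$ and $x_0=x(z_0)$, set
\[
 K(z,z_0)=Z_{\rm cl}\,
 \frac{\theta'(0)\,e^{\hbar^{-1}\int_{z_0}^zy\,dx}\,\Theta\bigl(\int_{z_0}^z;v\bigr)}
 {\theta(z-z_0)\sqrt{\frac{dx}{dz}(z)\frac{dx}{dz}(z_0)}}
 =\frac{T}{x-x_0}+j(z)+O(x-x_0).
\]
By \eqref{eq:var} and Taylor's formula, $T$ and $j\,dx$ are obtained by applying
$\sum_se^{2\pi is(w+1/2)}e^{s\hbar\pd_\epsilon}$ to $Z_{\rm cl}$ and to
$Z_{\rm cl}\sum_g\hbar^{2g-1}\omega_{g,1}$. Hence, for all $w$,
\begin{equation}\label{eq:periods}
 \oint_{\cA}j\,dx=T_w+\frac{2\pi i\epsilon}{\hbar}T,\qquad
 \oint_{\cB}j\,dx=\hbar T_\epsilon,\qquad \Res_bX^{-1}j\,dx=\hbar T_t .
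\end{equation}

\emph{Step 2: the kernel at $w_*$.} From now on we set $w=w_*$ after
differentiating. The equation $\psi''=U\psi$, with $U=(4x^3+2tx-\cW)/\hbar^2$, has
the solutions $\psi_+=\Psi_*(z)$ and $\psi_-={\rm const}\cdot\Psi_*(-z)$.
Normalize them by $\psi_+'\psi_--\psi_+\psi_-'=1$, and put
\[
 \Lambda(z,z_0)=\frac{\psi_+'(z)\psi_-(z_0)-\psi_+(z)\psi_-'(z_0)}{x-x_0}.
\]
Fix a generic $z_0$. Up to factors independent of $z$, the series $K$, $K_t$ and
$\Lambda$ lie in each $N_a$. For $K_t$ we use \eqref{eq:var} and differentiate in
$c$ the source $(z_0,s\oint_{\cB}+c\ev_b)$. Their quotients by $\Psi_*$ are
elliptic, because the multipliers of $K$ given by \eqref{eq:quasi} are
$\pm e^{2\pi i\epsilon/\hbar}$ and $\pm e^{-2\pi iw}$, independently of $t$.

Consider the poles of these quotients away from the ramification points. The
quotient $K/\Psi_*$ has none, since $T=0$. The quotients $K_t/\Psi_*$ and
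$\Lambda/\Psi_*$ have at most simple poles at $z_0$ and $b$; the numerator of
$\Lambda$ vanishes at $z=-z_0$. In $K_t-T_t\Lambda$ the pole at $z_0$ cancels. By
Proposition~\ref{prop:rigid}, $K$ and $K_t-T_t\Lambda$ are therefore multiples of
$\psi_+(z)$.

The stable $\omega_{g,n}$ are odd under $z\mapsto-z$ in each variable, since by
(T1) and (T2) the even part is holomorphic with zero $\cA$-period. So
$(z,z_0)\mapsto(-z_0,-z)$ preserves $K$ and $\Lambda$ up to constant factors. The
same argument then shows that $K$ and $K_t-T_t\Lambda$ are multiples of
$\psi_-(z_0)$. Let $z_0\to z$, and write $u=\psi_+\psi_-$, which is elliptic. We
obtain constants $C_0,C$ with
\begin{equation}\label{eq:j}
 j=C_0u,\qquad
 j_t/T_t=\psi_+''\psi_--\psi_+'\psi_-'+Cu=2Uu-\tfrac12u''+Cu .
\end{equation}

\emph{Step 3: residues and periods.} The normalization gives
$4Uu^2=1+2uu''-(u')^2$, so $u=(1+O(X^{10}))/(2\sqrt U)$ at $b$. The functional
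$\Res_bX^{-1}(\,\cdot\,)dx$ therefore takes the values $\hbar/2$, $-\cW/2\hbar$
and $0$ on $u$, $2Uu$ and $u''$. By \eqref{eq:periods} and \eqref{eq:j}, we get
$C_0=2T_t$ and
\[
 T_{tt}=T_t\,\pd_\hbar\Bigl(\frac{\cW}{2\hbar}\Bigr)+C_1T_t,\qquad
 C_1:=\frac12\Bigl(C-\frac{\pd_\hbar\cW}{\hbar}\Bigr).
\]
Let $p=\psi_+'/\psi_+$ and $\Pi_\Gamma=\oint_\Gamma p\,dx$. Modulo $\pi i\Z$,
Lemma~\ref{lem:G} gives $\Pi_{\cA}=2\pi i\epsilon/\hbar$ and
$\Pi_{\cB}=-2\pi iw_*$. From $p'+p^2=U$ and $2pu-u'=1$ we get
$u\,\pd_\hbar U=\pd_\hbar p+(u\,\pd_\hbar p)'$. Since
$\hbar\pd_\hbar U=-2U-\pd_\hbar\cW/\hbar$, equation \eqref{eq:j} gives
\[
 \oint_\Gamma j_t\,dx=-T_t\,\hbar\pd_\hbar\Pi_\Gamma+C_1\oint_\Gamma j\,dx .
\]
By \eqref{eq:periods}, the cases $\Gamma=\cA$ and $\Gamma=\cB$ read
\[
 T_{tw}=C_1T_w,\qquad T_{t\epsilon}=2\pi i\,T_t\,\pd_\hbar w_*+C_1T_\epsilon .
\]

\emph{Step 4: conclusion.} In these three formulas for the partial derivatives of
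$T_t$, the terms with $C_1$ add up to $C_1\,dT$. This form vanishes along
$w=w_*(\epsilon,t)$. Hence
\[
 d\log K_1=\pd_\hbar(2\pi iw_*)\,d\epsilon
 +\pd_\hbar\Bigl(\frac{\cW}{2\hbar}\Bigr)dt .
\]
By \eqref{eq:PsiX} and Lemma~\ref{lem:G}, $\log K_1=F_0/\hbar^2+O(1)$ is even. So
$F^{\rm NS}$ is a well-defined odd series with leading term $-F_0/\hbar$. The
series $w_*$ and $\cW/\hbar$ are odd as well, and integration in $\hbar$ finishes
the proof.
\end{proof}

\section{Quantum curves for local toric weak del Pezzo surfaces}\label{sec:toric}

We now check the hypothesis of Proposition~\ref{prop:main} for mirror curves. The
only input is that the Newton polygon is reflexive.

\subsection{Mirror curve}
Let $(m_k,n_k)$ be the boundary lattice points of a reflexive polygon $\Delta$,
and let
\[
 H=\gamma+\sum_kr_kX^{m_k}Y^{n_k}.
\]
As usual, the coefficients are generic. The closure $\Sigma$ of $\{H=0\}$ in the
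toric surface of $\Delta$ is then a smooth curve of genus one. It meets the toric
boundary transversally, away from the fixed points. At a puncture $c$, the vector
$(\alpha,\beta)=(\operatorname{ord}_cX,\operatorname{ord}_cY)$ is the primitive
inner normal of an edge. Reflexivity says that
\begin{equation}\label{eq:reflexive}
 \alpha m+\beta n\ge-1\quad\text{on }\Delta,\quad
 \text{with equality exactly on that edge.}
\end{equation}
The puncture is vital precisely when $\alpha=0$.

The mirror curves of $K_S$ have this form \cite[\S7.2]{GZ}. In coordinates adapted
to an outer leg, all $m_k\ge-1$, the point $b$ is $(X,Y)=(0,-1)$, and $X$ is the
local coordinate at $b$.

\subsection{The canonical quantum curve}

\begin{theorem}\label{thm:toric}
For any such $H$ and any pole $b$ of $dx$, there is a series
$\cW\in\gamma+\hbar^2\C[[\hbar^2]]$ with
\[
 \Bigl(\sum_kr_k\,\sfq^{-m_kn_k/2}X^{m_k}\widehat Y^{n_k}+\cW\Bigr)\Psi_*=0 .
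\]
In coordinates adapted to an outer leg,
\begin{align}
 \cW&=-\frac{Z_{(2)}}{Z_{(1)}}\sum_{m_k=-1}(-1)^{n_k}r_k\sfq^{-n_k}
 -\sum_{m_k=0}(-1)^{n_k}r_k\sfq^{-n_k/2}\label{eq:W1}\\
 &=\frac{Z_{(1,1)}}{Z_{(1)}}\sum_{m_k=-1}(-1)^{n_k}r_k\sfq^{n_k}
 -\sum_{m_k=0}(-1)^{n_k}r_k\sfq^{n_k/2}.\label{eq:W2}
\end{align}
For local $\mathbb P^2$, formula \eqref{eq:W1} reads $\cW=(\sfq^{-1}-1)\kappa$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:main}, we must show that $R=\widehat H_0\Psi_*/\Psi_*$ is
holomorphic at each puncture $c$. The equation then holds with $\cW=\gamma-R$.

\emph{The case $\alpha\ne0$.} Use the local coordinate $\zeta=e^{-x/\alpha}$, in
which $y=\beta x/\alpha+y_0+O(\zeta)$. By Lemma~\ref{lem:G}, $\log G$ is
holomorphic at $c$, also when $c=b$. Hence
\[
 \log\Psi_*=\frac1\hbar\Bigl(\frac{\beta x^2}{2\alpha}+y_0x\Bigr)
 -\frac{x}{2\alpha}+\frac h\hbar,
\]
where $h$ is a power series in $\hbar$ that is holomorphic in $\zeta$. As
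$\pd_x=-\alpha^{-1}\zeta\pd_\zeta$, formula \eqref{eq:weyl} gives
\[
 \frac{\widehat{X^mY^n}\,\Psi_*}{\Psi_*}
 =X^mY^n\exp\Bigl(\frac{n\hbar}{2\alpha}(\alpha m+\beta n+1)\Bigr)
 \bigl(1+O(\zeta)\bigr).
\]
By \eqref{eq:reflexive}, this term has at most a simple pole. When it has one, the
exponential equals $1$. So the polar part of $R$ is that of $H$, which vanishes
on $\Sigma$.

\emph{The case $\alpha=0$.} Now $\beta=\pm1$, the function $x-x_c$ with
$x_c=x(c)$ is a local coordinate, and $y+\beta\log(x-x_c)$ is holomorphic. By (T1)
and (T3), modulo holomorphic series,
\[
 \hbar\pd_x\log\Psi_*\equiv-\beta\,\cS(\hbar\pd_x)^{-1}\log(x-x_c).
\]
For $n=\pm1$ we have
$e^{-n\hbar\pd_x}-1=-n\,e^{-n\hbar\pd_x/2}\,\cS(\hbar\pd_x)\,\hbar\pd_x$.
Consequently
\begin{equation}\label{eq:vital}
 \widehat Y^{n}\Psi_*/\Psi_*=(x-n\hbar/2-x_c)^{n\beta}\cdot(\text{holomorphic}),
 \qquad n=\pm1 .
\end{equation}
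In particular $\widehat Y^\beta$ preserves the holomorphic multiples of $\Psi_*$.
So the monomials with $\beta n\ge0$ contribute no pole to $R$. By
\eqref{eq:reflexive} and \eqref{eq:weyl}, the others contribute
\[
 f(x+\beta\hbar/2)\,\frac{\widehat Y^{-\beta}\Psi_*}{\Psi_*},\qquad
 f(x)=\sum_{n_k=-\beta}r_ke^{-m_kx}.
\]
Since $c\in\Sigma$, we have $f(x_c)=0$. This zero cancels the pole in
\eqref{eq:vital}.

\emph{The scalar.} In adapted coordinates,
$y\,dx=\pi i\,dX/X+(y\,dx)_+$ at $b$. By \eqref{eq:Psi} and \eqref{eq:PsiX},
$\Psi_*$ is a multiple of $X^{\pi i/\hbar+1/2}(1+\kappa X+\cdots)$. The operator
$\widehat Y^n$ multiplies $X^{\pi i/\hbar+1/2+l}$ by $(-1)^n\sfq^{-n(l+1/2)}$. So
the coefficient of $X^{\pi i/\hbar+1/2}$ in the equation gives \eqref{eq:W1}.
Since $\cW$ is even, we may replace $\hbar$ by $-\hbar$, and
Lemma~\ref{lem:G}(ii) gives \eqref{eq:W2}.
\end{proof}

\begin{remark}\label{rem:log}
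Suppose that a vital point $c$ exists and that the unmodified recursion is used.
Then the stable $\omega_{g,1}$ are regular at $c$, and the factor $\cS^{-1}$ above
is missing. The contribution of the edge becomes a holomorphic unit times
$1+\frac{\hbar^2}{24}(x-x_c)^{-2}+O(\hbar^3)$. At order $\hbar^2$ the other
monomials contribute at most simple poles. So $R$ has a double pole at $c$, and no
scalar $\cW$ satisfies the equation. For $dP_3$ the polygon is a hexagon, and it
has an edge parallel to the $m$-axis in the coordinates of \cite[\S7.2]{GZ} for
every leg.
\end{remark}

\section{Wilson loops and quantum corrections}\label{sec:wilson}

For local $\mathbb P^2$, we show that the periodicity $G(z+1)=G(z)$ determines
$\cW$, and we compare the result with the Wilson loop. Throughout,
$\gamma=q^{-1/3}$ is large, $\cA$ is the cycle that vanishes at $q=0$, and
\[
 \log Q=\log q+\sum_{d\ge1}\frac{(-1)^d(3d)!}{d\,(d!)^3}q^d,\qquad
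 \widehat O=X^{-1}+\sfq^{1/2}X^{-1}\widehat Y+\sfq X^2\widehat Y^{-1}.
\]
Let $\ct$ denote the coefficient of $X^0\widehat Y^0$. It is a trace on the
algebra generated by $X^{\pm1}$ and $\widehat Y^{\pm1}$.

\subsection{Wilson loops and relative invariants}\label{sec:geometry}
Let $E\subset\mathbb P^2$ be a smooth cubic. Let $N_{g,d}$ be the relative
invariant of $(\mathbb P^2,E)$ of genus $g$ and degree $d$, with a $\lambda_g$
insertion, a free contact of order $3d-1$, and a simple contact at a fixed point.
Set
\[
 M(Q;\hbar)=1+\sum_{d\ge1}\frac{(-1)^d}{3d-1}Q^d\sum_{g\ge0}N_{g,d}\hbar^{2g}.
\]
We quote two results.
\begin{itemize}
\item[(G1)] The one-point NS Wilson loop of Guo--Wang--Wu is
$\cW_1^{\rm NS}=M$. This is their marked local--relative formula. We take it as
stated in \cite[\S6.2]{GZ}, where it is also an input. The series $\cW_1^{\rm NS}$
is defined in \cite[\S6.1]{GZ}, and we use nothing else about it.
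\item[(G2)] (Gr\"afnitz--Ruddat--Zaslow--Zhou \cite[\S1.2]{GRZZ}.) The series
$W=Q^{-1/3}M$ is the solution with leading term $Q^{-1/3}$ of
\begin{equation}\label{eq:qmirror}
 -\tfrac13\log Q=\log W+\ct\log\bigl(1+\widehat O/W\bigr).
\end{equation}
\end{itemize}
In the notation of \cite{GRZZ}, the last term of \eqref{eq:qmirror} is the quantum
period $a(-z,\sfq)$ at $z=W^{-3}$. Their genus parameter is $i\hbar$, which
accounts for their insertion $(-1)^g\lambda_g$. Their logarithmic invariants equal
the relative ones by \cite{AMW}.

\subsection{The quantum \texorpdfstring{$\cA$}{A}-period}

\begin{theorem}\label{thm:wilson}
The scalar $\cW$ satisfies \eqref{eq:qmirror}. Consequently
$\cW=Q^{-1/3}\cW_1^{\rm NS}(Q;\hbar)$.
\end{theorem}

\begin{proof}
Over a thin annulus around $|X|=1$, the curve has a sheet on which
$Y=-\gamma X(1+O(\gamma^{-1}))$. The core of this sheet is $\pm\cA$. For a
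function on the annulus, $\ct$ is its mean over $|X|=1$.

Three functions are single-valued on this sheet. The first is $\eta=\log(-Y/X)$.
The second is $\log G$, by Lemma~\ref{lem:G}. The third is $\log(dx/dz)$, because
$dx/dz$ is a multiple of $Y\pd_YH=-\gamma(1+O(\gamma^{-1}))$. Put
\[
 u=-\sfq^{1/2}X^{-1}\,\widehat Y\Psi_*/\Psi_* .
\]
Expanding $(e^{-\hbar\pd_x}-1)\log\Psi_*$ and using $\pd_xy=1-\pd_x\eta$, we find
that $\log u-\eta$ is the $x$-derivative of a single-valued series. Hence
\emph{$\ct\log u$ does not depend on $\hbar$.}

In terms of $u$, the equation $(\cW+\widehat O)\Psi_*=0$ is the case $W=\cW$ of
\begin{equation}\label{eq:riccati}
 u(X)=W+X^{-1}-\frac{\sfq^{1/2}X}{u(\sfq X)}.
\end{equation}
For a large independent parameter $W$, this equation has a unique solution in
powers of $\hbar$ with $u\sim W$. By induction, the coefficients of $u/W$ are
holomorphic at $W=\infty$, so we may expand in $W^{-1}$. Multiplying out shows
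that \eqref{eq:riccati} is equivalent to
\[
 W+\widehat O=\bigl(1+\sfq X^2\widehat Y^{-1}u^{-1}\bigr)\;u\;
 \bigl(1+\sfq^{1/2}u^{-1}X^{-1}\widehat Y\bigr).
\]
Since $\ct$ is a trace, $\ct\log$ is additive on series $1+O(W^{-1})$, by the
Baker--Campbell--Hausdorff formula. It vanishes on the two outer factors, whose
logarithms involve only negative, respectively positive, powers of $\widehat Y$.
Thus
\[
 \ct\log u=\log W+\ct\log\bigl(1+\widehat O/W\bigr).
\]
Now put $W=\cW$. The left side is independent of $\hbar$. At $\hbar=0$ the right
side is
\[
 \log\gamma+\sum_{d\ge1}\frac{(-1)^{d-1}(3d)!}{3d\,(d!)^3}q^d=-\tfrac13\log Q .
\]
This proves \eqref{eq:qmirror}. That equation determines $\cW$ order by order in
$\hbar$ from its classical value $\gamma$, so (G2) and (G1) give the last
assertion.
\end{proof}

\begin{thebibliography}{ABDKS}

\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus, J.~Wise,
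\emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of
degenerations}, Ann. Inst. Fourier 64 (2014).

\bibitem[ACDKV]{ACDKV} M.~Aganagic, M.~Cheng, R.~Dijkgraaf, D.~Krefl, C.~Vafa,
\emph{Quantum geometry of refined topological strings}, JHEP 11 (2012), 019.

\bibitem[ABDKS]{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski,
M.~Kazarian, S.~Shadrin,
\emph{Log topological recursion through the prism of $x-y$ swap},
Int. Math. Res. Not. (2024), arXiv:2312.16950.

\bibitem[BGG]{BGG} M.~Bershtein, P.~Gavrylenko, A.~Grassi,
\emph{Quantum spectral problems and isomonodromic deformations}, arXiv:2105.00985.

\bibitem[BE12]{BE12} G.~Borot, B.~Eynard,
\emph{Geometry of spectral curves and all order dispersive integrable system},
SIGMA 8 (2012), 100.

\bibitem[BEO]{BEO} G.~Borot, B.~Eynard, N.~Orantin,
\emph{Abstract loop equations, topological recursion and new applications},
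Commun. Number Theory Phys. 9 (2015), 51--187.

\bibitem[BE17]{BE17} V.~Bouchard, B.~Eynard,
\emph{Reconstructing WKB from topological recursion}, arXiv:1606.04498.

\bibitem[BS]{BS} V.~Bouchard, P.~Su{\l}kowski,
\emph{Topological recursion and mirror curves}, arXiv:1105.2052.

\bibitem[EG]{EG} B.~Eynard, E.~Garcia-Failde,
\emph{From topological recursion to wave functions and PDEs quantizing
hyperelliptic curves}, arXiv:1911.07795.

\bibitem[EGMO]{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal, N.~Orantin,
\emph{Quantization of classical spectral curves via topological recursion},
arXiv:2106.04339.

\bibitem[EM]{EM} B.~Eynard, M.~Mari\~no,
\emph{A holomorphic and background independent partition function for matrix
models and topological strings}, J. Geom. Phys. 61 (2011).

\bibitem[EO]{EO} B.~Eynard, N.~Orantin,
\emph{Invariants of algebraic curves and topological expansion},
Commun. Number Theory Phys. 1 (2007), 347--452.

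\bibitem[FLZ]{FLZ} B.~Fang, C.-C.~M.~Liu, Z.~Zong,
\emph{On the remodeling conjecture for toric Calabi--Yau $3$-orbifolds},
J. Amer. Math. Soc. 33 (2020).

\bibitem[FGZ]{FGZ} J.~Fu, S.~Guo, Q.~Zhang,
\emph{The inverse local-relative correspondence and the Nekrasov--Shatashvili
vanishing blowup equation}, arXiv:2610.39127.

\bibitem[GMS]{GMS} P.~Gavrylenko, A.~Marshakov, A.~Stoyan,
\emph{Irregular conformal blocks, Painlev\'e III and the blow-up equations},
arXiv:2006.15652.

\bibitem[GRZZ]{GRZZ} T.~Gr\"afnitz, H.~Ruddat, E.~Zaslow, B.~Zhou,
\emph{Enumerative geometry of quantum periods}, arXiv:2502.19408.

\bibitem[GS]{GS} S.~Gukov, P.~Su{\l}kowski,
\emph{A-polynomial, B-model, and quantization}, JHEP 02 (2012), 070.

\bibitem[GZ]{GZ} S.~Guo, Q.~Zhang,
\emph{Canonical quantum curve I}, arXiv:2611.00997.

\bibitem[Iwa]{Iwa} K.~Iwaki,
\emph{$2$-parameter $\tau$-function for the first Painlev\'e equation: topological
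recursion and direct monodromy problem via exact WKB analysis},
Comm. Math. Phys. 377 (2020), arXiv:1902.06439.

\bibitem[Kri]{Kri} I.~M.~Krichever,
\emph{Methods of algebraic geometry in the theory of non-linear equations},
Russian Math. Surveys 32 (1977), no.~6.

\end{thebibliography}
\end{document}
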